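\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,booktabs,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cart}{\mathbin{\square}}

\title[Lattice Comparison under Nonnegative Ollivier Curvature]
{Lattice Volume Comparison under Nonnegative Ollivier Curvature Holds up to a Necessary Exponential Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C12, 53A70, 60J10}
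\keywords{Ollivier curvature, Lin--Lu--Yau curvature, Bishop inequality, volume growth}

\begin{document}

\begin{abstract}
We prove that in every graph of maximum degree $\Delta$ and nonnegative Ollivier curvature, every ball is at most $C^\Delta$ times as large as the ball of the same radius in $\Z^{\lfloor\Delta/2\rfloor}$, where $C$ is absolute. A factor exponential in $\Delta$ is necessary, even for vertex-transitive graphs. Thus the radius-by-radius form of the lattice comparison conjecture of Benson, Ralli, and Tetali is false, and its optimal correction factor is $e^{\Theta(\Delta)}$. The best previous factor was $\Delta^{(2+o(1))\Delta}$. The new ingredient is a multiscale partition of a ball into exponentially many geodesic cones, on each of which a lowered distance function is superharmonic. As an application, positively curved graphs have at most $C^\Delta\Delta^{\Delta/4}$ vertices and diameter $O(\Delta^{3/2}\sqrt{\log\Delta})$.
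\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bishop's theorem states that a ball in a complete $n$-manifold of nonnegative Ricci curvature has at most the volume of a Euclidean ball of the same radius. This says much more than that the growth exponent is at most $n$. The comparison holds at every radius, and it remains informative when the dimension is large.

Ollivier defined Ricci curvature for Markov chains through optimal transport \cite{Oll09} and asked for a corresponding volume comparison \cite[Problem~L]{Oll10}. For graphs, half the degree plays the role of the dimension and the integer lattice is the natural model. The correct growth exponent was found only recently. Here we determine how far the volume itself can exceed that of the model, uniformly in the radius and the degree.

Let $G=(V,E)$ be a connected simple graph with at least two vertices. Write $d_x$ for the degree of $x$, and set
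\[
Lf(x):=\frac1{d_x}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
\]
We use the version of Ollivier curvature due to Lin, Lu, and Yau \cite{LLY}. By a formula of M\"unch and Wojciechowski \cite{MW}, its value on an edge is
\begin{equation}\label{eq:kappa}
\kappa(x,y)=\inf\bigl\{Lf(x)-Lf(y):\ \Lip(f)\le1,\ f(y)-f(x)=1\bigr\}.
\end{equation}
It equals twice the Ollivier curvature of the half-lazy simple random walk \cite{BCLMP}. Our standing hypotheses are as follows.

\begin{assumption}\label{ass:degree}
All degrees are at most $\Delta$, where $\Delta\ge2$ is an integer. We put $k:=\lfloor\Delta/2\rfloor$.
\end{assumption}

\begin{assumption}\label{ass:curv}
Every edge satisfies $\kappa(x,y)\ge0$.
\end{assumption}

Balls are closed, $B(o,r):=\{x:\dist(o,x)\le r\}$, and radii are nonnegative integers.

\subsection{The lattice comparison problem and its history}

The first volume bounds, due to Paeng \cite{Paeng} and to Benson, Ralli, and Tetali \cite{BRT}, are exponential in the radius. The latter authors also formulated a lattice comparison conjecture for regular graphs; see the account in \cite[Section~1]{BC}. Salez excluded bounded-degree expanders \cite{Salez}, and Brena, Hutchcroft, and M\"unch proved polynomial growth for transitive graphs \cite{BHM}.

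Polynomial growth in general was proved by Bai, Cheng, and Hua \cite{BCH} and by Ding, Liu, and Zhou \cite{DLZ}. The second paper also reports a proof announced by Brena, Hutchcroft, and M\"unch. The optimal exponent $k$ was obtained for bipartite graphs in \cite{BCH}, and for all graphs by Zhao \cite{Zhao}. The lattice is therefore extremal at the level of exponents.

We study the comparison radius by radius, as in Bishop's theorem. The $\Delta$-regular model is
\[
\Lambda_\Delta:=
\begin{cases}
\Z^k,&\Delta=2k,\\
\Z^k\cart K_2,&\Delta=2k+1,
\end{cases}
\]
where $\cart$ denotes the Cartesian product. Let $\lambda_\Delta(r)$ be the size of a ball of radius $r$ in $\Lambda_\Delta$. Counting the points of one orthant gives $\lambda_\Delta(r)\ge\binom{r+k}{k}$. Define
\[
\mathcal C(\Delta):=\sup_{G,o,r}\frac{\#B(o,r)}{\lambda_\Delta(r)},
\]
where $G$ ranges over the graphs satisfying Assumptions~\ref{ass:degree} and~\ref{ass:curv}. An exact Bishop inequality would say that $\mathcal C(\Delta)=1$. Zhao's theorem says that $\mathcal C(\Delta)$ is finite, and the explicit estimate in \cite[Appendix~A]{Zhao} gives $\mathcal C(\Delta)\le\Delta^{(2+o(1))\Delta}$.

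Our main result replaces this by a single exponential.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:degree} and~\ref{ass:curv},
\[
\#B(o,r)\le 2^{45\Delta}\binom{r+k}{k}
\]
for every $o\in V$ and every $r\ge0$.
\end{theorem}

We have not optimised the number $45$. Elementary examples show that the exponential dependence cannot be removed.

\begin{theorem}\label{thm:examples}
For every $\Delta\ge3$ one has
\[
\mathcal C(\Delta)>1
\qquad\text{and}\qquad
\mathcal C(\Delta)\ge1.01^{\lfloor\Delta/6\rfloor}.
\]
Both inequalities are witnessed by $\Delta$-regular, vertex-transitive, triangle-free graphs.
\end{theorem}

\begin{corollary}
Exact lattice comparison fails in every degree $\Delta\ge3$, and $\log\mathcal C(\Delta)=\Theta(\Delta)$.
\end{corollary}

Table~\ref{tab} lists the closest estimates.

\begin{table}[ht]
\caption{Upper bounds for $\#B(o,r)$ when $r\ge2$ and $\Delta\ge3$.}\label{tab}
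\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Work & Extra hypothesis & Bound\\
\midrule
Brena--Hutchcroft--M\"unch \cite{BHM} & transitive & $r^{O(\Delta^3)}$\\
Bai--Cheng--Hua \cite{BCH} & none & $O_\Delta(r^{\lfloor3\Delta/2\rfloor-2})$\\
 & bipartite & $O_\Delta(r^k)$\\
Ding--Liu--Zhou \cite{DLZ} & none & $\binom{r+2\Delta-2}{2\Delta-2}$ and $O_\Delta(r^{\Delta-2})$\\
Zhao \cite{Zhao} & none & $\Delta^{(2+o(1))\Delta}\binom{r+k}{k}$\\
Theorem~\ref{thm:main} & none & $2^{45\Delta}\binom{r+k}{k}$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{The order of positively curved graphs}

Uniformity in the degree matters most at radii polynomial in $\Delta$. These are the only radii that occur under positive curvature, because the discrete Bonnet--Myers theorem then bounds the diameter by $2\Delta^2$.

Gamlath, Liu, Lu, and Yuan conjectured that a positively curved graph has at most $C^\Delta$ vertices \cite[Conjecture~2]{GLLY}. The best general bound we know of is $(C\Delta)^\Delta$. It follows by inserting the Bonnet--Myers radius into the proof of \cite[Theorem~A.1]{DLZ}.

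\begin{theorem}\label{thm:positive}
Suppose Assumption~\ref{ass:degree} holds and every edge has curvature at least $K>0$. Then
\[
\#V\le2^{51\Delta}\Bigl(1+\frac1{K\Delta}\Bigr)^{\Delta/4}.
\]
In particular, there is an absolute constant $C$ such that, whenever all edges have positive curvature,
\[
\#V\le C^\Delta\Delta^{\Delta/4}
\qquad\text{and}\qquad
\diam G\le C\Delta^{3/2}\sqrt{\log\Delta}.
\]
\end{theorem}

This improves both general bounds, but it does not prove the conjecture of \cite{GLLY}.

\subsection{Why several scales are needed}

Zhao partitions the graph into geodesic cones, each carrying a lowered distance function whose Laplacian is nonpositive at the apex. A summation then bounds the volume by the number of cones times $O(k)\binom{r+k}{k}$. The apices are found within distance $O(\Delta^2\log\Delta)$ of the centre, and their number is bounded by the volume of that ball. This is where the factor $\Delta^{(2+o(1))\Delta}$ arises.

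We keep the summation and construct a different partition. We lower the Laplacian at the apices through the thresholds $1,\frac12,\frac14,\ldots,0$. Reaching the threshold $2^{-i}$ requires a search to depth $O(4^i\Delta)$, but at that stage the Laplacian has to fall by only $O(2^{-i})$. Proposition~\ref{prop:pascal} shows that the order of removal can be chosen to respect both limits at once. Stage $i$ then multiplies the number of cones by $\exp(O(i2^{-i}\Delta))$, and these exponents are summable.

Section~\ref{sec:prelim} introduces the lowered distance functions and the ordered trees. Section~\ref{sec:peeling} constructs the partition. Theorems~\ref{thm:main} and~\ref{thm:examples} are proved in Section~\ref{sec:comparison}, and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}.

\section{Preliminary}\label{sec:prelim}

This section recalls the ordered-tree method of Bai, Cheng, and Hua \cite{BCH}, in the form given by Zhao \cite[Section~2]{Zhao}. We include the short proofs. Assumptions~\ref{ass:degree} and~\ref{ass:curv} are in force from now on.

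\subsection{Lowered distance functions}

Fix $o\in V$ and call $|x|:=\dist(o,x)$ the \emph{height} of $x$. A neighbour $y$ of $x$ is a \emph{parent}, a \emph{level neighbour}, or a \emph{child} of $x$ according as $|y|-|x|$ equals $-1$, $0$, or $1$. Let $a_x$ be the number of parents of $x$. Let $D(x)$ consist of $x$, its children, their children, and so on.

A finite set $F\subset V$ is \emph{closed} if it contains all parents of its vertices. A \emph{pair} $(F,x)$ consists of a closed set $F$ and a vertex $x\in F$. Its \emph{cone} is $F\cap D(x)$. The set $F\setminus D(x)$ is again closed.

For a pair $(F,x)$, let $m_F(x)$ count the children of $x$ inside $F$, and let $b_F(x)$ count the level neighbours of $x$ outside $F$. Put
\[
\sigma_F(x):=\frac{m_F(x)-a_x-b_F(x)}{d_x}\in[-1,1].
\]

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $(F,x)$ be a pair and let $y\in F$ be a child of $x$. Then
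\[
\sigma_F(y)\le\sigma_F(x)
\qquad\text{and}\qquad
\sigma_{F\setminus D(y)}(x)\le\sigma_F(x)-\frac1\Delta.
\]
\end{lemma}

\begin{proof}
Set $h(v):=|v|-\one_{V\setminus F}(v)$. Since $F$ is closed, the increment of $h$ from a vertex to a child is $0$ or $1$. Between level neighbours it has modulus at most $1$. Thus $\Lip(h)\le1$. Counting increments gives $Lh=\sigma_F$ on $F$. As $h(y)-h(x)=1$, the first inequality follows from \eqref{eq:kappa}.

Removing $D(y)$ deletes exactly one child of $x$ and no level neighbour of $x$. It therefore lowers $\sigma_F(x)$ by $1/d_x\ge1/\Delta$.
\end{proof}

\subsection{Ordered trees}

Define the \emph{depth-first deletion} of a pair $(F,x)$ recursively. List the children of $x$ in $F$ as $y_0,\ldots,y_{c-1}$, and put
\[
F^0:=F,\qquad F^{j+1}:=F^j\setminus D(y_j).
\]
Perform the depth-first deletions of $(F^0,y_0),\ldots,(F^{c-1},y_{c-1})$ in this order, and then delete $x$.

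The procedure deletes exactly the cone $F\cap D(x)$, and it is called once at each vertex $v$ of that cone. Let $(F_v,v)$ be the pair on which it is called, and set
\[
c_v:=m_{F_v}(v),\qquad b_v:=b_{F_v}(v).
\]
The calls form a tree rooted at $x$. We label the tree edge from a vertex to its child $y_j$ by $j$, and write $q_v$ for the sum of the labels on the tree path from $x$ to $v$.

\begin{lemma}[Label estimate]\label{lem:rank}
For the depth-first deletion of $(F,x)$, one has $\sum_vc_v=\#(F\cap D(x))-1$ and
\begin{equation}\label{eq:rank}
\frac{c_v-a_v-b_v}{d_v}=\sigma_{F_v}(v)\le\sigma_F(x)-\frac{q_v}{\Delta}.
\end{equation}
For integers $p\ge1$ and $r\ge0$, at most $\binom{r+p}{p}$ vertices of the cone satisfy $|v|\le|x|+r$ and $q_v<p$.
\end{lemma}

\begin{proof}
The first identity counts the edges of the tree. By Lemma~\ref{lem:mono},
\[
\sigma_{F^j}(y_j)\le\sigma_{F^j}(x)\le\sigma_F(x)-\frac j\Delta.
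\]
Iterating this along the tree gives \eqref{eq:rank}.

A vertex is determined by the sequence of labels leading to it. There are $\binom{n+p-1}{p-1}$ sequences of $n$ nonnegative integers with sum less than $p$. Summing over $0\le n\le r$ gives $\binom{r+p}{p}$.
\end{proof}

For the pair $(B(o,r),o)$, inequality \eqref{eq:rank} gives $q_v\le2\Delta<3\Delta$ for all $v$. Since $o$ was arbitrary, we obtain the crude bound
\begin{equation}\label{eq:crude}
\#B(x,r)\le\binom{r+3\Delta}{3\Delta}\qquad(x\in V,\ r\ge0).
\end{equation}

\section{Multiscale peeling}\label{sec:peeling}

We now partition a cone into at most $2^{44\Delta}$ smaller cones with nonpositive values of $\sigma$. We first show that $\sigma$ can be lowered at a controlled cost unless the cone contains an expanding set. We then use \eqref{eq:crude} to exclude such sets, at a depth that depends on the threshold.

\subsection{Peelings and expanding pairs}

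A \emph{peeling} of $(F,x)$ is a sequence of pairs $(F_1,v_1),\ldots,(F_n,v_n)$ such that
\[
F_1=F,\qquad F_{j+1}=F_j\setminus D(v_j),\qquad v_j\in D(x),\qquad v_n=x.
\]
Its \emph{length} is $n$. It is an \emph{$\eta$-peeling} if $\sigma_{F_j}(v_j)\le\eta$ for every $j$.

The cones of the terms of a peeling partition $F\cap D(x)$, and their removal leaves $F\setminus D(x)$. Consequently, replacing each term by a peeling of that term produces another peeling of $(F,x)$.

Let $\eta\ge0$, and let $\rho\ge0$ be an integer. We call $(F,x)$ \emph{$(\eta,\rho)$-expanding} if there is a set $W$, with $x\in W\subset F\cap D(x)$, such that
\begin{equation}\label{eq:expanding}
\#\{\text{children of $v$ in }W\}>a_v+\eta d_v
\qquad\text{for all }v\in W\text{ with }|v|<|x|+\rho.
\end{equation}
The witness $W$ need not be closed. Every pair is $(\eta,0)$-expanding. A pair that is not $(\eta,\rho)$-expanding keeps this property when $F$ is replaced by a smaller closed set containing $x$.

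The next proposition is the central step. Its count uses a Pascal recursion, as in Ding, Liu, and Zhou \cite[Proposition~3.1]{DLZ}. There the recursion counts vertices at a prescribed distance. Here it counts cones of arbitrary size, and the choice of child keeps the depth bounded.

\begin{proposition}[One-scale peeling]\label{prop:pascal}
Let $\eta\ge0$, and let $\rho,s\ge0$ be integers. Suppose that $(F,x)$ is not $(\eta,\rho)$-expanding and that
\[
\sigma_F(x)\le\eta+\frac s\Delta.
\]
Then $(F,x)$ has an $\eta$-peeling of length at most $\binom{\rho+s}{s}$.
\end{proposition}

\begin{proof}
The hypothesis forces $\rho\ge1$. We argue by induction on $\rho+s$. If $\sigma_F(x)\le\eta$, the single term $(F,x)$ is an $\eta$-peeling. We may therefore assume $\sigma_F(x)>\eta$. Then $s\ge1$ and
\begin{equation}\label{eq:many}
m_F(x)>a_x+\eta d_x.
\end{equation}

We claim that $x$ has a child $y\in F$ for which $(F,y)$ is not $(\eta,\rho-1)$-expanding. Otherwise, choose a witness $W_y$ for every child $y\in F$, and put
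\[
W:=\{x\}\cup\bigcup_yW_y.
\]
Condition \eqref{eq:expanding} holds at $x$ by \eqref{eq:many}. It holds at the other relevant vertices because $|y|+\rho-1=|x|+\rho$. Thus $(F,x)$ would be $(\eta,\rho)$-expanding, which is a contradiction.

Fix such a child $y$. Lemma~\ref{lem:mono} gives $\sigma_F(y)\le\eta+s/\Delta$. By induction, $(F,y)$ has an $\eta$-peeling of length at most $\binom{\rho+s-1}{s}$.

Now put $F':=F\setminus D(y)$. The pair $(F',x)$ is not $(\eta,\rho)$-expanding, and Lemma~\ref{lem:mono} gives $\sigma_{F'}(x)\le\eta+(s-1)/\Delta$. By induction, it has an $\eta$-peeling of length at most $\binom{\rho+s-1}{s-1}$.

The concatenation of these two sequences is an $\eta$-peeling of $(F,x)$. Pascal's identity gives the stated bound on its length.
\end{proof}

The following edge count is a version, with a variable threshold, of the arguments in \cite[Section~2]{BC} and \cite[Lemma~3.1]{Zhao}.

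\begin{lemma}[Expansion forces volume]\label{lem:growth}
Let $(F,x)$ be $(\eta,\rho)$-expanding with $\rho\ge1$, and put $\gamma:=\max\{\eta,1/\Delta\}$. Then
\[
(1+\gamma)^{\rho-1}\le\Delta\binom{\rho+3\Delta}{3\Delta}.
\]
\end{lemma}

\begin{proof}
Take a witness $W$ and set $W_j:=\{v\in W:|v|=|x|+j\}$. Let $e_j$ be the number of edges between $W_j$ and $W_{j+1}$. Then $e_0\ge1$.

Let $v\in W_j$ with $j<\rho$. The number of children of $v$ in $W$ is at least $a_v+\eta d_v$. Being an integer larger than $a_v$, it is also at least $a_v+1$. Since $a_v\le d_v\le\Delta$, it is therefore at least $(1+\gamma)a_v$. Hence
\[
e_j\ge(1+\gamma)\sum_{v\in W_j}a_v\ge(1+\gamma)e_{j-1}
\qquad(1\le j<\rho).
\]
Finally, $e_{\rho-1}\le\Delta\,\#W_\rho$ and $W_\rho\subset B(x,\rho)$. The lemma follows from \eqref{eq:crude}.
\end{proof}

\subsection{Dyadic iteration}

Put $I:=\lceil\log_2\Delta\rceil$, and define the thresholds
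\[
\eta_i:=2^{-i}\quad(0\le i<I),\qquad\eta_I:=0.
\]
For $1\le i\le I$, set
\[
\rho_i:=4^{i+2}\Delta,\qquad s_i:=\lceil2^{1-i}\Delta\rceil.
\]
Since $2^{I-1}<\Delta\le2^I$, we have
\begin{equation}\label{eq:parameters}
\max\{\eta_i,1/\Delta\}\ge2^{-i},\qquad
\eta_{i-1}\le\eta_i+\frac{s_i}{\Delta},\qquad
s_i\le2^{2-i}\Delta.
\end{equation}
Below we use the standard bound $\binom{n+s}{s}\le\bigl(e(1+n/s)\bigr)^s$.

\begin{lemma}[Choice of depth]\label{lem:depth}
For $1\le i\le I$, no pair is $(\eta_i,\rho_i)$-expanding.
\end{lemma}

\begin{proof}
Because $1+t\ge2^t$ on $[0,1]$,
\[
\log_2\bigl[(1+2^{-i})^{\rho_i-1}\bigr]\ge16\cdot2^i\Delta-1\ge32i\Delta-1.
\]
On the other hand, $e(1+4^{i+2}/3)\le4^{i+2}$ for $i\ge1$. Therefore
\[
\log_2\left[\Delta\binom{\rho_i+3\Delta}{3\Delta}\right]
\le\Delta+3\Delta(2i+4)\le19i\Delta.
\]
By the first inequality in \eqref{eq:parameters}, an expanding pair would contradict Lemma~\ref{lem:growth}.
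\end{proof}

\begin{theorem}[Exponential peeling]\label{thm:peeling}
Every pair has a $0$-peeling of length at most $2^{44\Delta}$.
\end{theorem}

\begin{proof}
A pair is an $\eta_0$-peeling of itself. Suppose that an $\eta_{i-1}$-peeling has been constructed. By \eqref{eq:parameters} and Lemma~\ref{lem:depth}, Proposition~\ref{prop:pascal} applies to each of its terms with parameters $(\eta_i,\rho_i,s_i)$. Substituting the resulting peelings gives an $\eta_i$-peeling, and multiplies the length by at most $\binom{\rho_i+s_i}{s_i}$.

Since $\rho_i/s_i\le8^{i+1}$,
\[
\log_2\binom{\rho_i+s_i}{s_i}
\le s_i\log_2\bigl(e(1+8^{i+1})\bigr)
\le4\Delta\,2^{-i}(3i+5).
\]
After $I$ stages we have a $0$-peeling. The binary logarithm of its length is at most
\[
4\Delta\sum_{i\ge1}2^{-i}(3i+5)=44\Delta.\qedhere
\]
\end{proof}

\section{Lattice comparison}\label{sec:comparison}

The upper bound follows by inserting Theorem~\ref{thm:peeling} into Zhao's summation \cite[Appendix~A]{Zhao}. The lower bound comes from products of Petersen graphs.

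\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B:=B(o,r)$. This set is closed, and it is the cone of $(B,o)$. Choose a $0$-peeling of $(B,o)$ of length $M\le2^{44\Delta}$, and perform the depth-first deletions of its terms in order. This defines $c_v$, $b_v$, and $q_v$ for every $v\in B$. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:local}
c_v+\frac{q_vd_v}{\Delta}\le a_v+b_v
\qquad\text{and}\qquad
\sum_{v\in B}c_v=\#B-M.
\end{equation}
The same lemma gives
\[
U:=\#\{v\in B:q_v<k\}\le M\binom{r+k}{k}.
\]

Between the call at $v$ and the deletion of $v$, only vertices of greater height are deleted. All level neighbours of $v$ lie in $B$. Hence $b_v$ counts exactly the level neighbours deleted before $v$.

It follows that $\sum_vb_v$ counts each edge of $B$ joining vertices of equal height once. The sum $\sum_va_v$ counts each remaining edge of $B$ once. With $S:=\sum_{v\in B}d_v$, we obtain
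\[
\sum_{v\in B}(a_v+b_v)\le\frac S2.
\]
Since $d_v\le\Delta$, we also have
\[
\sum_{v\in B}\frac{q_vd_v}{\Delta}\ge\frac k\Delta S-kU.
\]
Summing the inequality in \eqref{eq:local} now gives
\[
\#B-M-kU\le\Bigl(\frac12-\frac k\Delta\Bigr)S\le\frac{S}{2\Delta}\le\frac{\#B}{2}.
\]
Thus
\[
\#B\le2(k+1)M\binom{r+k}{k}.
\]
The theorem follows because $2(k+1)\le\Delta+2\le2^\Delta$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds if the curvature in \eqref{eq:kappa} is defined by the unnormalised Laplacian. One replaces $d_x$ by $\Delta$ throughout the proof.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $\mathsf P$ be the Petersen graph, which is cubic and has diameter two. Take an edge $xy$, and let $x_1,x_2$ and $y_1,y_2$ be the other neighbours of $x$ and $y$. For $f$ as in \eqref{eq:kappa},
\[
3\bigl(Lf(y)-Lf(x)\bigr)=-2+\sum_{j=1}^2\bigl(f(y_j)-f(x_j)-1\bigr)\le0.
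\]
So $\mathsf P$ has nonnegative curvature, as do $\Z$ and $K_2$.

Cartesian products of regular graphs preserve this property \cite{LLY}. Indeed, for an edge $(x,u)\sim(y,u)$, split the difference of the Laplacians according to the two factors. The first factor contributes a nonpositive amount by hypothesis. The second contributes a positive multiple of
\[
\sum_{u'\sim u}\bigl(f(y,u')-f(x,u')-1\bigr)\le0.
\]
All products of copies of $\mathsf P$, $\Z$, and $K_2$ are also vertex-transitive and triangle-free.

The series $\Phi_G(z):=\sum_vz^{|v|}$ is multiplicative under Cartesian products, and
\[
\Phi_\Z(z)=\frac{1+z}{1-z},\qquad
\Phi_{K_2}(z)=1+z,\qquad
\Phi_{\mathsf P}(z)=1+3z+6z^2.
\]
For a $\delta$-regular graph, write the coefficient of $z^2$ as $\delta^2/2+\varepsilon$. The excess $\varepsilon$ is additive under products. It equals $0$, $-\frac12$, and $\frac32$ for the three graphs above.

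Interpret $\Lambda_0$ as a point and $\Lambda_1$ as $K_2$. Then $\mathsf P\cart\Lambda_{\Delta-3}$ has excess at least $1$, whereas $\Lambda_\Delta$ has excess at most $0$. Its balls of radius two are therefore larger than those of $\Lambda_\Delta$, and $\mathcal C(\Delta)>1$.

Next let $n:=\lfloor\Delta/6\rfloor$, and let $G$ be the product of $\Lambda_{\Delta-6n}$ and $2n$ copies of $\mathsf P$. At $z=1/10$,
\[
\frac{\sum_{r\ge0}\#B(o,r)z^r}{\sum_{r\ge0}\lambda_\Delta(r)z^r}
=\frac{\Phi_G(z)}{\Phi_{\Lambda_\Delta}(z)}
=\left(\frac{1.36^2}{(11/9)^3}\right)^{n}\ge1.01^n.
\]
Hence $\#B(o,r)\ge1.01^n\lambda_\Delta(r)$ for some $r$.
\end{proof}

\section{Order and diameter under positive curvature}\label{sec:positive}

To prove Theorem~\ref{thm:positive}, we apply Theorem~\ref{thm:main} at the typical distance between two vertices. Concentration of measure then converts the bound on the order into a bound on the diameter.

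Suppose that $\kappa\ge K>0$ on every edge. Applying \eqref{eq:kappa} to a distance function along a geodesic gives $\diam G\le2/K$. In particular, $G$ is finite and $K\le2$.

Let $Q:=\mathrm{Id}+\frac12L$ be the half-lazy walk. It is reversible with respect to $\pi(x):=d_x/\sum_yd_y$. Its Ollivier curvature is at least $K/2$ by \cite{BCLMP}, which means that
\begin{equation}\label{eq:contraction}
\Lip(Qf)\le(1-K/2)\Lip(f).
\end{equation}
We also use the following total-variation estimate, valid under Assumptions~\ref{ass:degree} and~\ref{ass:curv}. It is due to Salez \cite[Proposition~16]{Salez}; the constant is as stated in \cite{MS} and \cite[Section~2.1]{BHM}:
\begin{equation}\label{eq:tv}
\theta_n:=\max_{x\sim y}\|Q^n(x,\cdot)-Q^n(y,\cdot)\|_{\mathrm{TV}}
\le\sqrt{\frac{20\Delta}{n+1}}\qquad(n\ge0).
\end{equation}

The symmetrisation in the next proof is familiar from drift estimates for random walks; compare \cite{EK}.

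\begin{lemma}[Mean distance]\label{lem:mean}
One has $\sum_{x,y}\pi(x)\pi(y)\dist(x,y)\le18\sqrt{\Delta/K}$.
\end{lemma}

\begin{proof}
Put $g_x:=\dist(x,\cdot)$ and $\ell_n:=\sum_x\pi(x)Q^ng_x(x)$. Then $\ell_0=0$, and $\ell_n$ converges to the mean distance. By reversibility,
\[
\ell_{n+1}-\ell_n
=\frac12\sum_{x\ne y}\pi(x)Q(x,y)\bigl[Q^n(g_x-g_y)(y)-Q^n(g_x-g_y)(x)\bigr].
\]
For adjacent $x,y$, the function $g_x-g_y$ takes values in $[-1,1]$, so the bracket is at most $2\theta_n$. Since $\sum_{x\ne y}\pi(x)Q(x,y)=\frac12$, we get $\ell_{n+1}-\ell_n\le\theta_n/2$.

For every $A\subset V$, the function $Q^m\one_A$ is $\theta_m$-Lipschitz. Hence \eqref{eq:contraction} gives
\[
\theta_{2m+1}\le\theta_{2m}\le e^{-Km/2}\theta_m.
\]
Using \eqref{eq:tv} and $K\le2$, we conclude that
\[
\frac12\sum_{n\ge0}\theta_n
\le\sqrt{20\Delta}\sum_{m\ge0}\frac{e^{-Km/2}}{\sqrt{m+1}}
\le\sqrt{20\Delta}\left(1+\int_0^\infty\frac{e^{-Kt/2}}{\sqrt t}\,dt\right)
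\le18\sqrt{\frac\Delta K}.\qedhere
\]
\end{proof}

The next lemma is a case of the Gaussian concentration inequality of Jost, M\"unch, and Rose \cite{JMR}. We give a proof in our normalisation.

\begin{lemma}[Diameter from order]\label{lem:diam}
One has $\diam G\le2\sqrt{K^{-1}\log(\Delta\,\#V)}$.
\end{lemma}

\begin{proof}
Let $\Lip(f)\le1$ and $\pi(f)=0$. The function $g:=\frac12\sum_{n\ge0}Q^nf$ satisfies $-Lg=f$, and $\Lip(g)\le1/K$ by \eqref{eq:contraction}. For $t\ge0$, summation by parts and the inequality $|e^a-e^b|\le\frac12|a-b|(e^a+e^b)$ give
\[
\pi(fe^{tf})
=\frac12\sum_x\sum_{y\sim x}\frac{\pi(x)}{d_x}\bigl(g(y)-g(x)\bigr)\bigl(e^{tf(y)}-e^{tf(x)}\bigr)
\le\frac t{2K}\,\pi(e^{tf}).
\]
Integrating, and arguing likewise for $-f$, we obtain $\pi(e^{tf})\le e^{t^2/(4K)}$ for all real $t$. For a vertex $v$, the choice $t=2Kf(v)$ yields
\[
\frac1{\Delta\,\#V}\le\pi(v)\le e^{-Kf(v)^2}.
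\]
Apply this at both ends of a diametral pair, with $f$ the centred distance from one end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Put $R:=\lfloor36\sqrt{\Delta/K}\rfloor$. By Lemma~\ref{lem:mean} and Markov's inequality, some vertex $o$ satisfies $\pi(B(o,R))\ge\frac12$. Thus
\[
\#V\le2\Delta\,\#B(o,R).
\]
Since $\Delta/3\le k\le\Delta/2$,
\[
\binom{R+k}{k}
\le\left[e\Bigl(1+\frac{108}{\sqrt{K\Delta}}\Bigr)\right]^{\Delta/2}
\le300^{\Delta/2}\Bigl(1+\frac1{K\Delta}\Bigr)^{\Delta/4}.
\]
The first assertion now follows from Theorem~\ref{thm:main}, together with $2\Delta\le2^\Delta$ and $\sqrt{300}<2^5$.

Finally, suppose only that every edge has positive curvature. If $f$ is admissible in \eqref{eq:kappa}, then so is $\lfloor f+t\rfloor$ for every $t$, and $f=\int_0^1\lfloor f+t\rfloor\,dt$. The infimum may therefore be taken over integer-valued functions. This shows that $\kappa(x,y)$ is an integer multiple of $1/(d_xd_y)$, so we may take $K=\Delta^{-2}$. We obtain
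\[
\#V\le2^{51\Delta}(1+\Delta)^{\Delta/4},
\]
and Lemma~\ref{lem:diam} gives the stated bound on the diameter.
\end{proof}

\end{document}
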